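\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\SMP}{\textsf{SMP}}
\newcommand{\adap}{\mathsf{adap}}
\newcommand{\alg}{\mathsf{alg}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\desc}{desc}

\title{Adaptivity Gaps for $k$-Extendible Systems\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

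\begin{abstract}
In stochastic probing we inspect a feasible sequence of independent random elements and then collect the best solution among the outcomes. The adaptivity gap measures how much is lost by fixing the sequence in advance. When the solutions form a $k$-extendible system, Bradac, Singla, and Zuzic showed that the gap lies between $k$ and $O(k\log k)$ for weighted objectives and between $k$ and $2k$ for unweighted ones. They asked whether the logarithm is necessary.

We determine the weighted gap up to an \emph{additive} constant. We give explicit upper and lower bounds that differ by at most $3+o(1)$, and both are
\[ k\ln k+k\ln\ln k+k+o(k). \]
The same three terms give the gap when the weights are replaced by an arbitrary monotone submodular function. In the unweighted case we show that the gap is exactly $k+1$ for every $k\ge1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

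Suppose a group of hospitals is planning kidney exchanges. The quality of a candidate exchange is random and is revealed only by a costly test. Once the tests are over, the hospitals carry out the most valuable collection of tested exchanges in which no patient appears twice. They would like to order all the tests at once. How much value can this cost them, compared with choosing each test after seeing the earlier results?

This is a question about \emph{stochastic probing}~\cite{GN13,GNS16,GNS17,BSZ19}. Each element of a universe independently takes a random \emph{type}, and a probe reveals it. A prefix-closed constraint says which sequences of probes are allowed, and a function $f$ assigns a value to the set of revealed types. The \emph{adaptivity gap} of a class of functions is the worst-case ratio between the expected values of the best adaptive and the best non-adaptive strategies.

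In the example, $f$ is the largest weight of a feasible subset of the revealed types, that is, a \emph{weighted rank function}. If an exchange involves at most $k$ patients, then the feasible subsets form a \emph{$k$-extendible system}~\cite{Mes06}: roughly, one can make room for a new member by evicting at most $k$ old ones. Bradac, Singla, and Zuzic~\cite{BSZ19} proved that the adaptivity gap for weighted rank functions of $k$-extendible systems is at least $k$ and at most $32k\log_2k$. For unweighted rank functions they placed it between $k$ and $2k$. They left open whether weights really cost a logarithmic factor, and we are not aware of a published improvement to any of these bounds (see also the summary in~\cite{LLZ25}). We study the following question.
\begin{quote}
\emph{How large is the adaptivity gap for $k$-extendible systems, with and without weights?}
\end{quote}
We answer it exactly without weights, and up to an additive constant with weights.

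\subsection{Overview of Results}

We work in the stochastic multi-value probing (\SMP) model of~\cite{BSZ19}, which is recalled in \S\ref{sec:model}. For integers $k,m\ge1$, define
\begin{equation}\label{eq:gamma}
\Gamma_k(m)=\inf_{\tau>0}\ \frac{\ln(1+m\tau)}{\ln\big(1+\frac{\tau}{k(\tau+1)}\big)}.
\end{equation}
Our main result, proved in \S\ref{sec:weighted}, traps the weighted gap between two nearby values of this function.

\begin{theorem}\label{thm:weighted}
Consider \SMP\ with prefix-closed constraints and a weighted rank function of a $k$-extendible system. The adaptivity gap is at most $\Gamma_k(k+1)$ for every $k\ge1$, and at least $\Gamma_k(k-2)$ for every $k\ge3$. As $k\to\infty$, these bounds differ by at most $3+o(1)$, and both are
\[ k\ln k+k\ln\ln k+k+o(k). \]
\end{theorem}

In particular, the logarithm in~\cite{BSZ19} cannot be removed. Our lower bound uses downward-closed probing constraints. With an additive loss of $O(\log k)$, it also holds for Bernoulli elements (Remark~\ref{rem:bernoulli}). We do not know the exact weighted gap for any $k\ge2$.

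Without weights we obtain the exact value in \S\ref{sec:unweighted}.

\begin{theorem}\label{thm:unweighted}
For every $k\ge1$, the adaptivity gap of \SMP\ with prefix-closed constraints and an unweighted rank function of a $k$-extendible system is exactly $k+1$.
\end{theorem}

The other class studied in~\cite{BSZ19} is that of monotone submodular functions, for which the gap is $2$. The two classes have a common generalization: maximize a monotone submodular function over the feasible subsets of the revealed types. We call the resulting $f$ a \emph{submodular rank function}. In \S\ref{sec:submodular} we show that this generalization changes the gap by only $o(k)$.

\begin{theorem}\label{thm:submodular}
The adaptivity gap of \SMP\ with prefix-closed constraints and a submodular rank function of a $k$-extendible system is $k\ln k+k\ln\ln k+k+o(k)$.
\end{theorem}

\subsection{Techniques and Challenges}\label{sec:techniques}

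\noindent\textbf{Upper Bounds:}
Following~\cite{GNS16,GNS17,BSZ19}, our non-adaptive strategy simulates the adaptive one on virtual outcomes and probes the resulting path. The bound of $2k$ in~\cite{BSZ19} comes from running a greedy procedure on the virtual and the true outcomes together. We run it on the true outcomes only. A virtual outcome is then either blocked by the greedy set, which accounts for $k$, or it could have been accepted when it arrived, which accounts for $1$.

With weights, we keep one greedy set for each threshold and merge these sets from heavy to light. This scheme comes from the streaming algorithms of Crouch and Stubbs~\cite{CS14} and Feldman and Haba~\cite{FH19}. Randomly shifted geometric thresholds are also standard; see, e.g.,~\cite{ELMS11}. Two further steps give additive precision. We thin the true outcomes so that each type appears exactly as often as it does in the adaptive solution. We also space the thresholds geometrically in the expected \emph{number} of heavier types, rather than in weight.

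\medskip\noindent\textbf{Lower Bounds:}
As in~\cite{GNS17,BSZ19}, the instance is a wide tree. An adaptive strategy collects a whole root-leaf path, while a non-adaptive one sees only nodes that hang off its path. We give a node at height $h$ weight $1/h$, so every scale of heights contributes equally to the adaptive value. The difficulty is to find a $k$-extendible system that contains all paths and as few hanging sets as possible.

We think of the height of a node as a budget. A set is feasible if it can be ordered so that every node can pay for the nodes before it. To match the upper bound, a node should pay $1$ for a node on its own path, $k$ for a higher hanging node, and about $k^2$ for a lower one. If all prices were within a factor $k$ of each other, extendibility would be easy: evicting the first $k$ evictable nodes would let every later node pay for the newcomer. Our prices span a factor $k^2$. We therefore use two pricing rules, each of spread at most $k$, and let every node choose between them. The main work, in \S\ref{sec:extendible}, is to show that an insertion remains affordable when it forces nodes to switch rules.

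\subsection{Further Related Work}

Gupta and Nagarajan~\cite{GN13} studied stochastic probing over intersections of matroids. Gupta, Nagarajan, and Singla~\cite{GNS16,GNS17} obtained adaptivity gaps for arbitrary prefix-closed constraints. Later work treats norms and subadditive functions~\cite{PRS23,KMS24,LLZ25}. For weighted rank functions of arbitrary downward-closed families on $n$ elements, the gap is $\tilde\Theta(\log^2n)$ by results of Li, Liu, and Zhang~\cite{LLZ25} and Rubinstein and Singla~\cite{RS26}. The prophet-inequality lower bound in~\cite{RS26} presents light elements before heavy ones and gives each weight scale the same total value; our instance shares both features. In the streaming model, $O(k\log k)$-approximations over $k$-extendible systems are known for linear~\cite{FH19} and submodular~\cite{HKFK20} objectives.

\section{Stochastic Multi-Value Probing Model}\label{sec:model}

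We write $S+a$ for $S\cup\{a\}$.

\subsection{Rank Functions of $k$-Extendible Systems}

There is a finite universe $V$ of \emph{elements}. Each $v\in V$ independently draws a \emph{type} from a known distribution $\calD_v$ on a finite set $T_v$. Let $T=\bigcup_vT_v$. We assume that the sets $T_v$ are disjoint.\footnote{Otherwise, give each element its own copy of a shared type, and allow at most one copy in an independent set. This preserves $k$-extendibility and the values of all the rank functions below.}

\begin{defn}[$k$-extendible system]
A nonempty downward-closed family $\calF\subseteq2^T$ is \emph{$k$-extendible} if, whenever $A\subseteq B\in\calF$ and $A+e\in\calF$, some $Z\subseteq B\setminus A$ with $|Z|\le k$ satisfies $(B\setminus Z)+e\in\calF$. The members of $\calF$ are called \emph{independent}.
\end{defn}

Our objectives have the form
\[ f(S)=\max\{g(I) : I\subseteq S,\ I\in\calF\}. \]
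We call $f$ an \emph{unweighted} rank function if $g(I)=|I|$, a \emph{weighted} rank function if $g(I)=\sum_{a\in I}w(a)$ for some $w\ge0$, and a \emph{submodular} rank function if $g$ is monotone and submodular with $g(\emptyset)=0$. The upper bounds use extendibility only through the following standard fact.

\begin{fact}\label{fact:extend}
If $\calF$ is $k$-extendible and $I,G\in\calF$, then there is $G'\subseteq G\setminus I$ with $I\cup G'\in\calF$ and $|G'|\ge|G|-k|I|$.
\end{fact}
\begin{proof}
Insert the members of $I\setminus G$ into $G$ one at a time, each time taking $A$ to be the members of $I$ already present. At least $|G|-|G\cap I|-k|I\setminus G|$ members of $G\setminus I$ survive.
\end{proof}

\subsection{Strategies and Adaptivity Gaps}

An instance also specifies a prefix-closed family of feasible sequences of distinct elements. An \emph{adaptive strategy} is a decision tree that probes a feasible sequence, choosing each element after seeing the types of the previous ones. A \emph{non-adaptive strategy} is a single feasible sequence. The value of a strategy is the expectation of $f$ on the set of revealed types. The \emph{adaptivity gap} of a class of instances is the supremum of the ratio between the optimal adaptive and non-adaptive values.

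\begin{defn}[Random walk strategy~\cite{GNS16,BSZ19}]
Fix an optimal adaptive strategy. Run it on an independent \emph{virtual} sample of the types, and then probe the sequence of elements that it chose. Let $x_t$ be the virtual type and $y_t$ the true type of the $t$-th element. With $X=\{x_1,x_2,\dots\}$ and $Y=\{y_1,y_2,\dots\}$, put
\[ \adap=\E[f(X)]\qquad\text{and}\qquad\alg=\E[f(Y)]. \]
\end{defn}

Here $\adap$ is the optimal adaptive value, and $\alg$ is an average of non-adaptive values. For an upper bound it therefore suffices to bound $\adap/\alg$. Throughout, $O\subseteq X$ denotes an independent set with $g(O)=f(X)$, chosen as a function of the virtual types.

\section{Adaptivity Gaps for an Unweighted Rank Function}\label{sec:unweighted}

In this section we prove Theorem~\ref{thm:unweighted}. Both the greedy lemma of \S\ref{sec:unwUpper} and the tree instance of \S\ref{sec:unwLower} will be used again.

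\subsection{Upper Bound of $k+1$}\label{sec:unwUpper}

For a possible type $a$ of the $t$-th element, let
\[ q_t(a)=\Pr[a\in O\mid x_1,\dots,x_{t-1},\ x_t=a]. \]
Using a fresh coin, we declare $y_t$ \emph{retained} with probability $q_t(y_t)$. The \emph{history} at step $t$ consists of the virtual types, true types, and coins of the earlier steps, together with any auxiliary randomness that is independent of the types and coins. The history determines whether there is a $t$-th element and, if so, which element $v$ it is. Given the history, $x_t$ and $y_t$ both have distribution $\calD_v$. Given the history and $x_t=a$, the probability that $a\in O$ is $q_t(a)$, because the later virtual types depend on this information only through $x_1,\dots,x_t$. Hence
\begin{equation}\label{eq:swap}
\Pr[x_t=a\text{ and }a\in O\mid\text{history}]=\Pr[y_t=a\text{ and }y_t\text{ is retained}\mid\text{history}].
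\end{equation}

\begin{lemma}\label{lem:greedy}
For each $t$, let $E_t\subseteq T$ be determined by the history at step $t$. Starting from $G=\emptyset$, add $y_t$ to $G$ whenever $y_t$ is retained, $y_t\in E_t$, and $G+y_t\in\calF$. Then the final set $G$ satisfies
\[ \E\big|\{t : x_t\in O\cap E_t\}\big|\le(k+1)\,\E|G|. \]
\end{lemma}
\begin{proof}
Let $G^{t}$ be the set just before step $t$. Call a step with $x_t\in O\cap E_t$ \emph{open} if $G^t+x_t\in\calF$, and \emph{blocked} otherwise. Summing Eq.~\eqref{eq:swap} over the types $a\in E_t$ with $G^t+a\in\calF$ shows that step $t$ is open exactly as often as $y_t$ is added to $G$. So the expected number of open steps is $\E|G|$.

The virtual types of the blocked steps lie in $O$, so they form an independent set. None of them can be added to $G$. By Fact~\ref{fact:extend}, there are at most $k|G|$ of them.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:unweighted}]
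Take $E_t=T$. Since $G$ is an independent subset of $Y$, we get $\adap=\E|O|\le(k+1)\E|G|\le(k+1)\alg$.
\end{proof}

\subsection{Lower Bound of $k+1$}\label{sec:unwLower}

We first fix some terms for rooted trees. Ancestors and descendants are always proper. Two distinct nodes are \emph{comparable} if one is an ancestor of the other, and \emph{incomparable} otherwise. A \emph{chain} is a set of pairwise comparable nodes. A node $y$ is a \emph{nephew} of $z$, and $z$ is an \emph{uncle} of $y$, if $y$ is a descendant of a sibling of $z$. Note that
\begin{equation}\label{eq:nephew}
\text{if $y$ is a nephew of $z$, then so is every descendant of the parent of $y$.}
\end{equation}
A \emph{comb} is a set of nodes in which, of any two, one is a nephew of the other.

\begin{defn}[Tree instance]\label{def:tree}
Take a complete $b$-ary tree of depth $d$. The elements are the internal nodes, and the type of an element is a uniformly random child. Thus $T$ is the set of non-root nodes. A sequence is feasible if its elements lie on one root-leaf path.
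\end{defn}

By always probing the child just revealed, an adaptive strategy obtains a chain of $d$ types. As $f$ is monotone, a non-adaptive strategy may be assumed to probe all internal nodes of some root-leaf path. With probability at least $1-d/b$ none of the revealed types lies on this path, and then they form a comb.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unweighted}]
First let $k\ge2$, and take the tree instance of depth $k+1$. Let $\calF$ consist of all chains and all pairs of nodes of equal depth. To check extendibility, let $A\subseteq B\in\calF$ and $A+e\in\calF$. If $|B\setminus A|\le k$, take $Z=B\setminus A$. Otherwise $|B|\ge k+1\ge3$, so $B$ is a full chain and $A=\emptyset$. In this case keep the node of $B$ at the depth of $e$ and evict the other $k$.

The adaptive value is $k+1$. A nonempty comb has rank $1$, so the non-adaptive value is at most $1+k(k+1)/b$. Now let $b\to\infty$.

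For $k=1$, take $n$ groups of $b$ elements, each active with probability $p$. Let $f$ count the groups that contain an active probed element; this is the rank function of a partition matroid. If a fixed set has $n_j$ elements in group $j$, its expected value is $\sum_j(1-(1-p)^{n_j})$. Declare the set feasible if this sum is at most $n\big(\frac1{2-p}+p\big)$. This constraint is downward-closed, and it bounds the non-adaptive value by definition.

Now probe each group until an active element appears or the group is exhausted. The terms $1-(1-p)^{n_j}$ are then i.i.d., with mean at most
\[ 1-\sum_{i\ge1}p(1-p)^{i-1}(1-p)^i=\frac1{2-p}. \]
By the law of large numbers, the probed set is feasible with probability $1-o(1)$ as $n\to\infty$. The strategy that halts before its first infeasible probe therefore has value $n(1-(1-p)^b-o(1))$. Letting $n\to\infty$, then $b\to\infty$, and then $p\to0$ gives a gap of $2$.
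\end{proof}

\section{Adaptivity Gaps for a Weighted Rank Function}\label{sec:weighted}

We prove the upper bound of Theorem~\ref{thm:weighted} in \S\ref{sec:wUpper}, and the lower bound in \S\ref{sec:wLower} and \S\ref{sec:extendible}. The estimates for $\Gamma_k$ are in Appendix~\ref{app:gamma}.

\subsection{Upper Bound of $\Gamma_k(k+1)$}\label{sec:wUpper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:weighted}]
Let $\mu=\E|O|$. Divide $(0,\mu]$ into consecutive intervals, one of length $\Pr[a\in O]$ for each type $a$, in order of non-increasing weight. Let $\omega(s)$ be the weight of the type whose interval contains $s$. Then $\omega$ is non-increasing and
\[ \adap=\int_0^\mu\omega(s)\,ds. \]
As auxiliary randomness, give each type a \emph{position} chosen uniformly from its interval. By Eq.~\eqref{eq:swap}, each type $a$ appears as a retained true type with probability $\Pr[a\in O]$; types with empty intervals can be ignored. So for every measurable $J\subseteq(0,\mu]$, the expected number of retained types with position in $J$ is the length $|J|$. The same holds for the types of $O$.

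For $h\in(0,\mu]$, let $G_h$ be the set of Lemma~\ref{lem:greedy} when every $E_t$ consists of the types with position at most $h$. The lemma gives
\begin{equation}\label{eq:Gh}
\E|G_h|\ge\frac h{k+1}.
\end{equation}

Fix $\tau>0$, and put $\beta=1+(k+1)\tau$ and $\lambda=1+\frac\tau{k(\tau+1)}$. Then $1<\lambda<\beta$ and
\begin{equation}\label{eq:identity}
\frac{k\lambda}{k+1}+k\cdot\frac{\lambda-1}{\beta-1}=\Big(1-\frac1{(k+1)(\tau+1)}\Big)+\frac1{(k+1)(\tau+1)}=1.
\end{equation}
Also fix $\ell_0>0$. For each $j\ge0$ with $\ell_j:=\beta^j\ell_0<\mu$, let $h_j=\min\{\lambda\ell_j,\mu\}$ and $W_j=(\ell_j,h_j]$.

We build random independent sets $\emptyset=I_{-1}\subseteq I_0\subseteq I_1\subseteq\cdots$ with
\[ I_j\setminus I_{j-1}\subseteq G_{h_j}\qquad\text{and}\qquad\E|I_j\setminus I_{j-1}|=|W_j|. \]
Suppose $I_{j-1}$ has been built, so that $\E|I_{j-1}|=\sum_{i<j}|W_i|\le\frac{\lambda-1}{\beta-1}\ell_j$. By Fact~\ref{fact:extend}, we can extend it by at least $|G_{h_j}|-k|I_{j-1}|$ new members of $G_{h_j}$. By Eq.~\eqref{eq:Gh} and Eq.~\eqref{eq:identity}, the expected number of new members is at least
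\[ \frac{h_j}{k+1}-\Big(1-\frac{k\lambda}{k+1}\Big)\ell_j=\frac{h_j+k\lambda\ell_j}{k+1}-\ell_j\ \ge\ h_j-\ell_j=|W_j|. \]
Performing the extension only with a suitable fixed probability makes this expectation exactly $|W_j|$.

The types in $I_j\setminus I_{j-1}$ are retained and have positions in $(0,h_j]$. The expected counting measure of their positions therefore has density at most $1$ on $(0,h_j]$ and total mass $|W_j|$. Since $\omega$ is non-increasing, their expected weight is smallest when this mass sits at the right end, which is $W_j$. All the sets $I_j$ are independent subsets of $Y$, so
\[ \alg\ge\sum_j\int_{W_j}\omega(s)\,ds. \]

This holds for every $\ell_0>0$. Take $\ell_0=\delta\beta^{-\xi}$, where $\delta>0$ and $\xi$ is uniform in $[0,1)$. Each $s\in(\delta,\mu]$ then lies in $\bigcup_jW_j$ with probability $\ln\lambda/\ln\beta$. Averaging over $\xi$ and letting $\delta\to0$ gives $\alg\ge\frac{\ln\lambda}{\ln\beta}\cdot\adap$. Optimizing over $\tau$ finishes the proof.
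\end{proof}

\subsection{Lower Bound of $\Gamma_k(k-2)$}\label{sec:wLower}

Fix $k\ge3$ and an integer $L\ge8$. Let $M$ be an integer that is sufficiently large in terms of $k$ and $L$, and let $N>M$. At the end we let $N\to\infty$ and then $L\to\infty$.

\paragraph{Example:}
Take the tree instance with $b=N^2$ and depth $N-M+1$. Assign \emph{heights} $h(z)$ that decrease by one per level, from $N$ at the children of the root to $M$ at the leaves. The weight of $z$ is $w(z)=1/h(z)$. Since all heights are at least $M$, we may bound any fixed function of $k$ and $L$ below by $h(z)/(2L)$ from above; we do so without further comment.

For a set $I$ of nodes, call $y\in I$ a \emph{fork} of $I$ if $I$ contains more than $L$ descendants of $y$ and at least $L$ nephews of $y$. Let $\|I\|$ be the number of nodes of $I$ that are not forks of $I$. For $z\in S\subseteq T$, let
\begin{itemize}[noitemsep]
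\item $\inc(z,S)$ be the set of nodes of $S$ that are incomparable with $z$,
\item $\unc(z,S)$ be the number of uncles of $z$ in $S$, and
\item $\nu(z,S)$ be the largest number of pairwise incomparable nephews of $z$ in $S$.
\end{itemize}
With $K=k^2-3k+1$, define two \emph{loads}:
\begin{align*}
\phi(z,S)&=(|S|-1)+(k-2)\,\|\inc(z,S)\|+\unc(z,S),\\
\psi(z,S)&=(k-1)(|S|-1)+\unc(z,S)+K\,\nu(z,S).
\end{align*}
We say that $z$ is \emph{peelable} in $S$ if at least one of the following holds.
\begin{enumerate}[label=(P\arabic*),noitemsep,leftmargin=3.5em]
\item $z$ has fewer than $L$ nephews in $S$, and $\phi(z,S)<h(z)$.
\item $\psi(z,S)\le(1+6/L)\,h(z)$.
\end{enumerate}
A nonempty set is \emph{stuck} if none of its nodes is peelable in it. Let $\calF$ be the family of sets with no stuck subset. It is clearly downward-closed.

\begin{lemma}\label{lem:extendible}
The family $\calF$ is $k$-extendible.
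\end{lemma}

We postpone the proof to \S\ref{sec:extendible} and first compute the gap.

\paragraph{Analysis:}
The top node $z$ of a nonempty chain $S$ has no nephews in $S$, and $\phi(z,S)=|S|-1<h(z)$. Hence all chains are independent, and the adaptive value is at least $\sum_{h=M}^N1/h\ge\ln(N/M)$. Independent combs are much lighter.

\begin{lemma}\label{lem:comb}
Every comb in $\calF$ has weight at most $1+(1+7/L)\ln N/\Gamma_k(k-2)$.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_n$ be the nodes of the comb by increasing height. The heights are distinct, so $n\le N$. For each $1\le j\le n$, the set $S=\{z_1,\dots,z_j\}$ has a peelable node $z=z_{p+1}$, where $0\le p<j$. This node has $p$ nephews and $j-1-p$ uncles in $S$. The nodes of $S$ are pairwise incomparable, so there are no forks, and
\[ \psi(z,S)=k(j-1)+k(k-3)p=\phi(z,S)+Kp. \]
Under (P1) this is less than $h(z)+KL$, so (P2) holds in either case. Writing $a=j-p$, we deduce
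\[ k\big(a+(k-2)p\big)=\psi(z,S)+k\le(1+7/L)\,(h(z)-1). \]
The nodes $z_{p+1},\dots,z_j$ have distinct heights, all at least $h(z)$. Therefore
\begin{equation}\label{eq:block}
\sum_{i=p+1}^jw(z_i)\le\ln\Big(1+\frac a{h(z)-1}\Big)\le\Big(1+\frac7L\Big)\ln\Big(1+\frac a{k(a+(k-2)p)}\Big),
\end{equation}
where we used $\ln(1+cx)\le c\ln(1+x)$ for $c\ge1$.

If $p=0$, the right side is at most $1$. If $p\ge1$, put $\tau=a/((k-2)p)$. Then $j/p=1+(k-2)\tau$ and $a/(a+(k-2)p)=\tau/(\tau+1)$. By Eq.~\eqref{eq:gamma}, the right side of Eq.~\eqref{eq:block} is at most $(1+7/L)\ln(j/p)/\Gamma_k(k-2)$. Start with $j=n$ and repeat with $p$ in place of $j$ until $p=0$. The terms $\ln(j/p)$ telescope to at most $\ln N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:weighted}]
A non-adaptive strategy sees a comb except with probability at most $N/b=1/N$, and it never collects more than $N$. So the gap is at least
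\[ \frac{\ln(N/M)}{2+(1+7/L)\ln N/\Gamma_k(k-2)}. \]
Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{remark}[Bernoulli elements]\label{rem:bernoulli}
We can also combine $\calF$ and $w$ with the probing constraints of~\cite{BSZ19}. Each non-root node is now an element that is active with probability $1/N$, and only active nodes can be collected. The parents of the probed nodes must lie on one root-leaf path. By probing all children of the current node and moving to an active one, an adaptive strategy finds a full chain with probability at least $1-Ne^{-N}$.

For a non-adaptive strategy, the nodes on its path contribute at most $1$ in expectation. The other probed nodes are pairwise incomparable, but their heights may repeat. In the proof of Lemma~\ref{lem:comb}, let $p$ be the number of nodes of $S$ strictly lower than the peelable node $z$. We still have $\psi(z,S)=\phi(z,S)+Kp$, and now $\psi(z,S)\ge(k-1)(j-1+(k-3)p)$. With $c=a/(a+(k-2)p)\le1$, the left side of Eq.~\eqref{eq:block} is at most
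\[ \frac a{h(z)}\le\Big(1+\frac7L\Big)\frac c{k-1}\le\Big(1+\frac7L\Big)\frac{k+1}{k-1}\ln\Big(1+\frac ck\Big). \]
So the Bernoulli gap is at least $\frac{k-1}{k+1}\Gamma_k(k-2)=\Gamma_k(k-2)-O(\log k)$.
\end{remark}

\subsection{Proof of $k$-Extendibility}\label{sec:extendible}

We need three claims. The first says that forks appear one at a time and are rare.

\begin{claim}\label{claim:forks}
For every $I\subseteq T$ and $y\in T\setminus I$ we have $\|I+y\|-\|I\|\in\{0,1\}$, and the difference is $0$ if $y$ is a fork of $I+y$. Moreover, $\|I\|\ge(1-2/L)|I|$.
\end{claim}
\begin{proof}
Forks of $I$ remain forks of $I+y$. For the first statement it thus suffices to show that at most one fork is new. Suppose $v\ne v'$ are both new, with $h(v)\ge h(v')$. Each of them is $y$, an ancestor of $y$, or an uncle of $y$. So both their parents are ancestors of $y$.

Suppose $h(v)>h(v')$, and let $s$ be the ancestor of $y$ at height $h(v)$. Then $v'$ is a descendant of $s$. Hence $s$ has at least $L+2$ descendants in $I+y$, and more than $L$ in $I$. These nodes and $y$ are all descendants of $v$ if $v=s$, and are all nephews of $v$ otherwise. In both cases $v$ was already a fork of $I$, a contradiction.

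Suppose $h(v)=h(v')$. Then the two are siblings, and one of them, say $v$, is an uncle of $y$. The node $v'$ has at least $L$ descendants in $I$, and these are nephews of $v$. Again $v$ was already a fork of $I$.

For the last statement, arrange the forks of $I$ into a forest by ancestry. Assign each node of $I$ to its lowest ancestor that is a fork, if it has one. A fork with no child in the forest receives all its descendants in $I$. A fork with exactly one child receives all nephews in $I$ of that child. So at most $|I|/L$ forks have fewer than two children. In any forest, at least half of the nodes have fewer than two children.
\end{proof}

\begin{claim}\label{claim:increments}
Let $z\in S$ and $y\notin S$. Adding $y$ to $S$ has the following effects.
\begin{enumerate}[label=(\roman*),noitemsep]
\item It raises $\phi(z,\cdot)$ by at least $1$ and at most $k$. If $y$ is not an uncle of $z$, the increase is at most $k-1$. If, in addition, $y$ is comparable with $z$ or is a fork of $\inc(z,S+y)$, the increase is exactly $1$.
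\item It raises $\psi(z,\cdot)$ by at least $k-1$ and at most $k(k-2)$. If $y$ has a descendant in $S$, the increase is at most $k$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (i) follows from Claim~\ref{claim:forks}. For (ii), $y$ cannot be both an uncle and a nephew of $z$, so the increase is at most $\max\{k,\,k-1+K\}=k(k-2)$. If $y$ is a nephew of $z$ with a descendant $y'\in S$, then $y'$ can replace $y$ in any set of pairwise incomparable nephews. In that case $\nu(z,\cdot)$ does not change.
\end{proof}

The third claim connects the two rules. It shows that a node of a stuck set can come close to satisfying (P1) only if it has many descendants. Let $\desc(v,S)$ be the number of descendants of $v$ in $S$, and put
\[ \sigma(v,S)=(k-1)\,|\inc(v,S)|+\unc(v,S). \]
Claim~\ref{claim:forks} gives $\phi(v,S)\ge(1-2/L)\,\sigma(v,S)$, and hence
\begin{equation}\label{eq:sigma}
\sigma(v,S)\le(1+3/L)\,\phi(v,S).
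\end{equation}

\begin{claim}\label{claim:stuck}
Let $S$ be stuck, and suppose that $v\in S$ satisfies (P1) in some set $S'\ni v$ with $|S\setminus S'|\le2$. Then
\begin{equation}\label{eq:stuck}
\sigma(v,S)+(k-1)\desc(v,S)>(1+4/L)\,h(v).
\end{equation}
In particular, $\desc(v,S)>L+2$.
\end{claim}
\begin{proof}
The node $v$ has at most $L+1$ nephews in $S$, and $\phi(v,S)<h(v)+2k$ by Claim~\ref{claim:increments}. We first bound the number of ancestors of $v$ in $S$. If $a$ is one, then $\inc(a,S)\subseteq\inc(v,S)$, and every uncle of $a$ is an uncle of $v$. Since $\|\cdot\|$ is monotone, $\phi(a,S)\le\phi(v,S)$. Thus $\phi(a,S)<h(a)$ for all but at most $2k$ of these ancestors. As $S$ is stuck, each ancestor with $\phi(a,S)<h(a)$ has at least $L$ nephews in $S$. The nephews in $S$ of different ancestors form disjoint subsets of $\inc(v,S)$. So $v$ has at most $|\inc(v,S)|/L+2k$ ancestors in $S$, and
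\[ \psi(v,S)\le(1+1/L)\big(\sigma(v,S)+(k-1)\desc(v,S)\big)+2k^2+K(L+1). \]
Since $L\ge8$, we have $(1+1/L)(1+4/L)\le1+5.5/L$. If Eq.~\eqref{eq:stuck} failed, then $v$ would satisfy (P2) in $S$, which is impossible.

Finally, $\sigma(v,S)\le(1+3/L)(h(v)+2k)$ by Eq.~\eqref{eq:sigma}. So $(k-1)\desc(v,S)>h(v)/L-3k$, which gives the last statement because $M$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extendible}]
Let $A\subseteq B\in\calF$ and $A+e\in\calF$. We may assume that $e\notin B$ and $|B\setminus A|>k$.

Repeatedly remove a peelable node from $B$, and order $B$ by reversing the order of removal. Let $B_z$ consist of $z$ and the nodes before it, so that $z$ is peelable in $B_z$. Call $z\in B$ \emph{long} if it satisfies (P1) in $B_z$ and $\desc(z,B_z)>L$. Let $u$ be the last long uncle of $e$. (If there is none, ignore all mentions of $u$ below.)

Let $Z$ consist of the first $k$ nodes of $B\setminus A$, with one exception: if $u\in B\setminus A$ is not among them, then $u$ replaces the $k$-th. In all cases $u\in A\cup Z$. We claim that $(B\setminus Z)+e\in\calF$.

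Suppose instead that $S\subseteq(B\setminus Z)+e$ is stuck. Since $B\in\calF$, we have $e\in S$. Since $A+e\in\calF$, the set $S$ contains a node of $B\setminus(A\cup Z)$. That node is not $u$, and it comes after all of $Z\setminus\{u\}$. Let $z$ be the last node of $S\setminus\{e,u\}$ and let $R=B_z\setminus S$. Then $Z\setminus\{u\}\subseteq R$, and we are in one of three situations.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $u$ does not exist or comes before $z$. Then $S=(B_z\setminus R)+e$ and $|R|\ge k$.
\item $u$ comes after $z$ and $u\notin S$. Then $S=(B_z\setminus R)+e$ and $|R|\ge k-1$.
\item $u$ comes after $z$ and $u\in S$. Then $S=(B_z\setminus R)+e+u$, and $|R|\ge k$ because $u\notin Z$.
\end{enumerate}
In situation (c) we have $S\setminus B_u=\{e\}$ and $R\subseteq B_u\setminus S$. Claim~\ref{claim:increments}(i) gives $\phi(u,S)\le\phi(u,B_u)<h(u)$, so $u$ can fail (P1) in $S$ only because of its nephews. Together with Claim~\ref{claim:stuck}, this shows that
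\begin{equation}\label{eq:ufork}
\text{in situation (c), $u$ has at least $L$ nephews and more than $L$ descendants in $S$.}
\end{equation}
We now distinguish three cases for $z$ and reach a contradiction in each.

\medskip\noindent\emph{Case 1: $z$ satisfies (P2) in $B_z$.}
By Claim~\ref{claim:increments}(ii), deleting $R$ lowers $\psi(z,\cdot)$ by at least $(k-1)|R|$. Adding $e$ raises it by at most $k(k-2)\le(k-1)^2$. In situation (c), adding $u$ raises it by at most another $k$, by~\eqref{eq:ufork}, for a total of $k(k-1)$. So $\psi(z,S)\le\psi(z,B_z)$ in every situation, and $z$ is peelable in $S$.

\medskip
In the remaining cases $z$ satisfies (P1) in $B_z$. Claim~\ref{claim:stuck} then applies to $z$ and shows that $z$ is long. If $u$ comes after $z$, it follows that
\begin{equation}\label{eq:notnephew}
\text{$z$ is neither a sibling nor a nephew of $u$.}
\end{equation}
Indeed, otherwise the descendants of $z$ in $B_z$ would give $u$ more than $L$ nephews in $B_u$.

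\medskip\noindent\emph{Case 2: $z$ is long and is an uncle of $e$.}
By the choice of $u$, it exists and comes after $z$. Two uncles of $e$ are siblings, or else one is a nephew of the other. So by~\eqref{eq:notnephew}, $u$ is a nephew of $z$, say a descendant of the sibling $s$ of $z$.

A node comparable with $u$ is an ancestor of $z$, a nephew of $z$, or $s$ itself. The node $z$ has fewer than $L$ nephews in $B_z$. Hence, with at most $L$ exceptions, the nodes of $B_z$ that are not ancestors of $z$ lie in $\inc(u,B_u)$. Also, every uncle of $z$ is an uncle of $u$, by~\eqref{eq:nephew}. Allowing for the two nodes $e$ and $u$, and using Eq.~\eqref{eq:sigma}, we get
\begin{align*}
\sigma(z,S)+(k-1)\desc(z,S)&\le\sigma(u,B_u)+k(L+2)\\
&\le(1+3/L)\,h(u)+k(L+2)\ \le\ (1+4/L)\,h(z).
\end{align*}
This contradicts Eq.~\eqref{eq:stuck}.

\medskip\noindent\emph{Case 3: $z$ is long and is not an uncle of $e$.}
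By~\eqref{eq:nephew}, $u$ is not a nephew of $z$ either. So $z$ has fewer than $L$ nephews in $S$. We show that $\phi(z,S)\le\phi(z,B_z)$, which makes $z$ peelable in $S$.

By Claim~\ref{claim:increments}(i), deleting $R$ lowers $\phi(z,\cdot)$ by at least $|R|$, and adding $e$ raises it by at most $k$. This settles situation (a). In situations (b) and (c), $z$ is not a nephew of $u$ by~\eqref{eq:notnephew}, and hence not a nephew of $e$ by~\eqref{eq:nephew}. So adding $e$ raises the load by at most $k-1$, which settles (b).

In situation (c), it remains to check that adding $u$ last raises the load by only $1$. This is clear if $u$ is comparable with $z$. Otherwise, by~\eqref{eq:notnephew}, $z$ is incomparable with the parent of $u$. Then all descendants and nephews of $u$ in $S$ belong to $\inc(z,S)$. By~\eqref{eq:ufork}, $u$ is a fork of $\inc(z,S)$. As $u$ is not an uncle of $z$, the increase is again $1$.
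\end{proof}

\section{Adaptivity Gaps for a Submodular Rank Function}\label{sec:submodular}

Linear functions are submodular, so the lower bound of Theorem~\ref{thm:submodular} follows from Theorem~\ref{thm:weighted}. For the upper bound we weight each type by its marginal value on arrival, as is common in streaming algorithms~\cite{CK15,HKFK20}. A type with a large marginal value may be accepted only at a low threshold. To avoid paying for its full value, we take marginals with respect to a fractional solution; such solutions are also used in~\cite{FLN21}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:submodular}]
Fix $\rho>1$. We define probabilities $\pi_1,\pi_2,\dots$ and sets $G_j$, for $j\in\mathbb Z$, step by step. Let $U_t$ contain each $y_i$ with $i\le t$ independently with probability $\pi_i$, let $U$ be the final such set, and let $\E_U$ denote expectation over this sampling only. Put
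\[ w_t(a)=\E_U\big[g(U_{t-1}+a)-g(U_{t-1})\big]. \]
Let $G_j$ be the set of Lemma~\ref{lem:greedy} for $E_t=\{a : w_t(a)\ge\rho^j\}$. Let $v_t$ be the largest $\rho^j$ such that $y_t$ is added to $G_j$, and set $\pi_t=v_t/w_t(y_t)\le1$. If $y_t$ is added to no $G_j$, set $v_t=\pi_t=0$. By induction, $w_t$ is determined by the history at step $t$, as the lemma requires. Let $W=\sum_j\rho^j|G_j|$.

We first bound the adaptive value. Telescoping gives $\E_U[g(U)]=\sum_t\pi_tw_t(y_t)=\sum_tv_t\le W$. By monotonicity and submodularity,
\[ g(O)\le\E_U[g(U\cup O)]\le W+\sum_{t:\,x_t\in O}w_t(x_t). \]
Every $r\ge0$ satisfies $r\le(\rho-1)\sum_{j:\,\rho^j\le r}\rho^j$. Applying Lemma~\ref{lem:greedy} for each $j$, we obtain
\begin{equation}\label{eq:subAdap}
\adap\le\big(1+(k+1)(\rho-1)\big)\,\E[W].
\end{equation}

Next we bound $W$ by $f(Y)$. For every $I\subseteq Y$, monotonicity and submodularity give
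\[ g(I)\ge\E_U[g(I\cap U)]\ge\sum_{t:\,y_t\in I}\pi_tw_t(y_t)=\sum_{t:\,y_t\in I}v_t. \]
Fix an integer $s\ge1$ and a residue class $C$ modulo $s$. Go through $j\in C$ in decreasing order, and use Fact~\ref{fact:extend} to extend an initially empty independent set by members of $G_j$. If $a_j$ types are added from $G_j$, then $|G_j|\le a_j+k\sum_{i\in C,\,i>j}a_i$. Each $y_t\in G_j$ has $v_t\ge\rho^j$, so
\[ \sum_{j\in C}\rho^j|G_j|\le\Big(1+\frac k{\rho^s-1}\Big)\sum_{j\in C}\rho^ja_j\le\Big(1+\frac k{\rho^s-1}\Big)f(Y). \]
Summing over the $s$ classes and using Eq.~\eqref{eq:subAdap}, we get
\[ \adap\le\big(1+(k+1)(\rho-1)\big)\cdot s\cdot\Big(1+\frac k{\rho^s-1}\Big)\cdot\alg. \]
For $k\ge2$, choose $\rho=1+k^{-1/2}$ and $s=\lceil\log_\rho(1+k\ln k)\rceil$. The gap is then at most
\[ \big(1+O(k^{-1/2})\big)\cdot k\ln(k\ln k)\cdot\Big(1+\frac1{\ln k}\Big)=k\ln k+k\ln\ln k+k+o(k).\qedhere \]
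\end{proof}

\appendix

\section{Estimates for $\Gamma_k$}\label{app:gamma}

We prove the last sentence of Theorem~\ref{thm:weighted}. Let $m\in\{k-2,k+1\}$, let $R_m(\tau)$ be the ratio in Eq.~\eqref{eq:gamma}, and put $Q_m(\tau)=(1+1/\tau)\ln(1+m\tau)$. From $1/x\le1/\ln(1+x)\le1/x+1$ we get
\begin{equation}\label{eq:denominator}
k\Big(1+\frac1\tau\Big)\le\frac1{\ln\big(1+\frac\tau{k(\tau+1)}\big)}\le(k+1)\Big(1+\frac1\tau\Big).
\end{equation}
Thus $kQ_m\le R_m\le(k+1)Q_m$. Taking $\tau=\ln k$ shows that $\Gamma_k(m)\le k(\ln k+\ln\ln k+1)+o(k)$.

Fix a constant $C\ge1$. For $\tau\le1/2$ we have $Q_m(\tau)\ge\ln(1+m\tau)/\tau\ge2\ln(m/2)$, since $\ln(1+m\tau)/\tau$ is decreasing. For $1/2\le\tau\le C$ we have $Q_m(\tau)\ge(1+1/C)\ln(m/2)$. So for large $k$, the infimum in Eq.~\eqref{eq:gamma} may be restricted to $\tau>C$. In that range,
\[ Q_m(\tau)\ge\ln m+\ln\tau+\frac{\ln m}\tau\ge\ln m+\ln\ln m+1, \]
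which gives the matching lower estimate. In the same range, Eq.~\eqref{eq:denominator} yields
\[ R_{k+1}(\tau)-R_{k-2}(\tau)\le(k+1)\Big(1+\frac1C\Big)\ln\frac{k+1}{k-2}. \]
The right side tends to $3(1+1/C)$. As $C$ is arbitrary, $\Gamma_k(k+1)-\Gamma_k(k-2)\le3+o(1)$.

\end{document}
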